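\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\uu}{{\bf u}}
\newcommand{\et}{\pmb{\eta}}
\newcommand{\HH}{\mathcal H^{\phi}}
\newcommand{\DD}{\widehat{\bf D}^{\Theta}}
\newcommand{\WW}{\widehat{\bf W}^{\Theta}}
\newcommand{\XX}{{\bf X}^{\Theta}}
\newcommand{\UU}{{\bf U}^{\Theta}}
\newcommand{\SG}{{\bf S}^{\Theta}}
\newcommand{\BB}{{\bf B}^{\Theta}}
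\newcommand{\dt}{\operatorname{det}}

\title{Hausdorff measures of exceptional sets in inhomogeneous Diophantine approximation with a fixed matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moshchevitin and Neckrasov gave conditions on a fixed $n\times m$ matrix under which two sets of shifts are Lebesgue null: the uniformly approximable shifts and the badly approximable ones. We replace both statements by necessary and sufficient conditions which hold for every matrix, every decreasing approximating function (taken up to dilation) and every Hausdorff measure. We also show that for every matrix the set of $\varepsilon$-badly approximable shifts has dimension $n-2^{m+n}n\,\mathfrak m\,\varepsilon+o(\varepsilon)$, where $\mathfrak m$ is the non-escaping mass of the associated trajectory of lattices.
\end{abstract}

\tableofcontents

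\section{Introduction}

\subsection{Setup and notation}

We fix a real $n\times m$ matrix $\Theta$ and put $d=m+n$. As in \cite{MN}, $|\cdot|$ is the supremum norm and $\|\cdot\|_{\Z^n}$ is the distance to $\Z^n$. An {\it approximating function} is a decreasing bijection $g$ of $(0,\infty)$; only its values at large arguments matter. We write
$$
f(T)=\frac1{g^{-1}(1/T)},\qquad \tau(r)=\big(g^{-1}(r^n)\big)^{1/m},\qquad f_1(T)=\frac1T .
$$
Thus $\tau(r)$ is the size of the denominators allowed for precision $r$.

\begin{definition}
The set $\DD[g]$ consists of all $\et\in\R^n$ such that the system
$$
\|\Theta\q-\et\|_{\Z^n}^n\le g(T),\qquad 0<|\q|^m\le T
$$
is solvable in $\q\in\Z^m$ for every large $T$. The set $\WW[g]$ consists of all $\et$ such that $\|\Theta\q-\et\|_{\Z^n}^n\le g(|\q|^m)$ for infinitely many $\q\in\Z^m$. Its complement is denoted by $\XX[g]$.
\end{definition}

The matrix $\Theta^\top$ is {\it $f$-Dirichlet} if the system $\|\Theta^\top\y\|_{\Z^m}^m\le f(T)$, $0<|\y|^n\le T$ has an integer solution for every large $T$. It is {\it $f$-approximable} if this happens for an unbounded set of $T$.

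Transference loses a constant factor both in the precision and in the size of $\q$. So it is natural to consider the {\it dilations} $g_c(T)=c^ng(T/c^m)$, which increase with $c$, and the sets
$$
\UU[g]=\bigcup_{c>0}\DD[g_c],\qquad
\SG[g]=\bigcap_{c>0}\DD[g_c],\qquad
\BB[g]=\bigcup_{c>0}\XX[g_c].
$$
Under the technical condition of \cite{MN}, which is \eqref{doubling} below, $g_c$ may be replaced here by $cg$. Then $\SG[g]$ is the set $\widehat{\bf Sing}{}^\Theta_{n,m}[g]$ of $g$-singular shifts, and $\BB[g]$ is the set $\widehat{\bf BA}{}^\Theta_{n,m}[g]$ of $g$-badly approximable shifts.

\subsection{Selected results}

Our starting point is the following result of Moshchevitin and Neckrasov \cite[Theorems 1.3 and 1.4]{MN}. We suppress the values of the constants. The assertions about all $\et$ go back to Jarn\'{\i}k.

\begin{thm}\label{thmMN}
There is $K=K(m,n)$ with the following properties.
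\begin{enumerate}
\item If $\Theta^\top$ is not $f$-approximable, then $\DD[g_K]=\R^n$. If it is $f$-approximable, then $\DD[g_{1/K}]$ is Lebesgue null.
\item If $\Theta^\top$ is not $f$-Dirichlet, then $\XX[g_K]$ is empty, and $\XX[\varepsilon g_K]$ is Lebesgue null for every $\varepsilon>0$.
\end{enumerate}
\end{thm}

We determine how small these null sets are, in terms of the Hausdorff measure $\HH$ with an arbitrary dimension function $\phi$.

\vskip0.3cm

Consider first the uniform problem. For $m=n=1$ and power functions, the dimension of $\DD[g]$ was studied by Kim and Liao \cite{KL}. Kim and Neckrasov \cite{KN2} (see also \cite{KN3}) found the dimensions of $\UU[g]$ and $\SG[g]$ for every $\Theta$, assuming \eqref{doubling}. They also showed that each Hausdorff measure of these sets is zero or locally full. A dimension formula does not say which case occurs when $\phi$ has the critical exponent. Our first theorem decides this for all $\phi$ and $g$.

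Let $L=\{(\Theta\q-{\bf p},\q):{\bf p}\in\Z^n,\ \q\in\Z^m\}$. For $r,t>0$ define a Euclidean norm on $\R^n\times\R^m$ by
$$
\|(\x,\q)\|_{r,t}^2=|\x|_2^2/r^2+|\q|_2^2/t^2 .
$$
A subspace $V$ is {\it rational} if it is spanned by vectors of $L$. Then $\dt_{r,t}V$ denotes the covolume of $L\cap V$ in this norm, with $\dt_{r,t}\{{\bf 0}\}=1$. Put
\begin{gather*}
\alpha(r,t)=\max_{V\text{ rational}}\frac1{\dt_{r,t}V},\qquad
\delta(r,t)=\frac{\partial^+\log\alpha(r,t)}{\partial\log r}\in[0,n],\\
F_g(r)=\int_r^1\delta(\rho,\tau(\rho))\,\frac{d\rho}{\rho},
\end{gather*}
where $\partial^+$ is the right derivative. These quantities involve only homogeneous approximations to $\Theta$.

\begin{theorem}\label{mainU}
For every $\Theta$, $g$ and $\phi$:
\begin{enumerate}
\item $\HH(\UU[g])>0$ if and only if $\liminf\limits_{r\to0}\phi(r)e^{F_{g_c}(r)}>0$ for some $c>0$;
\item $\HH(\SG[g])>0$ if and only if $\liminf\limits_{r\to0}\phi(r)e^{F_{g_c}(r)}>0$ for all $c>0$.
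\end{enumerate}
\end{theorem}

Theorem \ref{genU} is a version for a single function $g$. It extends the dichotomy of Theorem \ref{thmMN}(a) to all Hausdorff measures, again with a dilation depending only on $m$ and $n$.

\vskip0.3cm

In the asymptotic problem, the Lebesgue measure of $\XX[g]$ was determined by Fuchs and Kim \cite{FK} for $m=n=1$, and by Kim and Neckrasov \cite{KN1} for every matrix and dyadically regular $g$. The set $\BB[f_1]$ always has dimension $n$ \cite{BHKV}, so dimension does not show how its size depends on $\Theta$. Let
$$
N^*(r,t)=\#\{(\y,{\bf a})\in\Z^n\times\Z^m:\ |\y|\le1/r,\ |\Theta^\top\y-{\bf a}|\le1/t\}.
$$
Start from any $r_0>0$, and let $r_{k+1}$ be the largest $r\le r_k/2$ with $\tau(r)\ge2\tau(r_k)$. Put
\begin{equation}\label{Sigma}
t_k=\tau(r_k),\qquad \Sigma_g(r)=\sum_{k:\ r_k\ge r}\frac1{N^*(r_k,t_k)} .
\end{equation}

\begin{theorem}\label{mainB}
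Let $\Theta$, $g$ and $\phi$ be arbitrary. Suppose that $\Theta^\top$ is $Cf(T/C)$-Dirichlet for some $C>0$. Then $\HH(\BB[g])>0$ if and only if
\begin{equation}\label{critB}
\liminf_{r\to0}\ \phi(r)\,r^{-n}e^{-\varepsilon\Sigma_g(r)}>0\quad\text{for some }\varepsilon>0 .
\end{equation}
If there is no such $C$, then $\BB[g]$ is at most countable.
\end{theorem}

For $g=f_1$ the first case always occurs, by Dirichlet's theorem.

\vskip0.3cm

At the critical rate we can dispense with dilations and find the exact constant. Let
$$
\varrho_k=\min_{(\x,\q)\in L\setminus\{{\bf 0}\}}\max\big(2^{mk}|\x|,\ 2^{-nk}|\q|\big).
$$
Define $\mathfrak m(\Theta)$ as the limit, as $\xi\to0$, of the upper density of $\{k:\varrho_k\ge\xi\}$. It equals $1$ for almost every $\Theta$, and it equals $0$ exactly when $\Theta$ is singular on average.

\begin{theorem}\label{mainD}
For every $\Theta$, as $\varepsilon\to0$,
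$$
\dim_H\XX[\varepsilon f_1]=n-2^{m+n}\,n\,\mathfrak m(\Theta)\,\varepsilon+o(\varepsilon).
$$
\end{theorem}

These sets were studied in \cite{LSS,BKLR,KKL}. Kim, Kim and Lim \cite{KKL} proved that the dimension equals $n$ for some $\varepsilon$ if $\mathfrak m(\Theta)=0$, and is at most $n-c(\Theta)\varepsilon/\log(1/\varepsilon)$ otherwise. Theorems \ref{mainB} and \ref{mainD} are fixed-matrix counterparts of results of Simmons \cite{Si} on badly approximable matrices.

\vskip0.3cm

The main difficulty is that a constant factor may not be lost at each scale. Such a loss can be made harmless for dimension, but not for Hausdorff measure. In the uniform problem we follow a canonical sublattice in the sense of \cite{Gr}, with a delay which pays for all losses. The shifts are then built as sums of homogeneous approximations, as in Khintchine's construction (see \cite[Section 9]{MN}). In the asymptotic problem we run the removal argument of Peres and Schlag \cite{PS}, treating a hypothetical cover as one more family of sets to remove. The function $\alpha$ comes from \cite{EMM}. The use of lattice point counts for measures and overlaps follows \cite{KN1}.

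We do not treat the restrictions to affine subspaces considered in \cite{MN}. For a single undilated $g$, our tests in general leave a gap of a constant factor.

\subsection{Structure of the paper}

{\bf Section \ref{secdef}} fixes conventions. {\bf Section \ref{secmain}} states the results for a single function $g$, and {\bf Section \ref{seccor}} gives examples. {\bf Sections \ref{seclat}} and {\bf \ref{secmeas}} contain the lemmata. The uniform results are proved in {\bf Section \ref{secU}} and the asymptotic ones in {\bf Section \ref{secA}}. Known statements are labelled by letters.

\section{Definitions and conventions}\label{secdef}

A {\it dimension function} is a continuous non-decreasing function $\phi$ on $[0,\infty)$ which vanishes exactly at $0$. A change of norm in $\R^n$ changes $\HH$ by a bounded factor, and countable sets are $\HH$-null. We use two standard facts. If $X$ can be covered by $\mathcal N(r)$ sets of diameter at most $r$ and $\liminf\phi(r)\mathcal N(r)=0$, then $\HH(X)=0$. If $X$ carries a probability measure $\nu$ with $\nu(Y)=O(\phi(\operatorname{diam}Y))$ for all small Borel sets $Y$, then $\HH(X)>0$. All lower limits are taken as $r\to0$.

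Unless stated otherwise, $C$ and the constants in $\ll$ and $\asymp$ depend only on $m$ and $n$. A term $O(1)$ is bounded as $r\to0$, and may depend on the other data. Lebesgue measure is $\mu$. For a $\Z^n$-periodic set $Y$ we put $\bar\mu(Y)=\mu(Y\cap[0,1]^n)$. Cubes are closed and parallel to the axes. We write $\z=(\x(\z),\q(\z))$ for $\z\in\R^n\times\R^m$, and
\begin{gather*}
E(r,t)=\{\et:\ \|\Theta\q-\et\|_{\Z^n}\le r\text{ for some }\q\in\Z^m,\ |\q|\le t\},\\
N(r,t)=\#\{(\x,\q)\in L:\ |\x|\le r,\ |\q|\le t\}.
\end{gather*}

The function attached to $g_c$ is $\tau_c(r)=c\tau(r/c)$. Note that $\tau_{2c}\ge2\tau_c$. A sequence $(r_k,t_k)$ is {\it lacunary} if $r_{k+1}\le r_k/2$ and $t_{k+1}\ge2t_k$. For such a sequence we put $M_k=1/N^*(r_k,t_k)$.

The following condition is assumed only where it is mentioned:
\begin{equation}\label{doubling}
\inf_{T\ge1}g(2T)/g(T)>0 .
\end{equation}

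\section{Main results}\label{secmain}

\subsection{Uniform approximations}

\begin{theorem}\label{genU}
There is $K=K(m,n)$ such that for all $\Theta$, $g$ and $\phi$:
\begin{enumerate}
\item if $\liminf\phi(r)e^{F_g(r)}>0$, then $\HH(\DD[g_K])>0$;
\item if $\liminf\phi(r)e^{F_g(r)}=0$, then $\HH(\DD[g_{1/K}])=0$.
\end{enumerate}
\end{theorem}

\subsection{Asymptotic approximations}

\begin{theorem}\label{genB}
There are $c_1,c_2,c_3>0$, depending only on $m$ and $n$, such that for all $\Theta$, $g$ and $\phi$, in the notation \eqref{Sigma}:
\begin{enumerate}
\item if $\liminf\phi(r)r^{-n}e^{-c_1\Sigma_g(r)}=0$, then $\HH(\XX[g])=0$;
\item if $\liminf\phi(r)r^{-n}e^{-c_2\Sigma_g(r)}>0$ and $M_k\le c_3$ for all large $k$, then $\HH(\XX[g])>0$.
\end{enumerate}
\end{theorem}

We say that $\Theta$ has {\it no escape of mass} if the lower density of $\{k:\varrho_k\ge\xi\}$ tends to $1$ as $\xi\to0$. This holds for all badly approximable matrices and for almost all matrices.

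\begin{theorem}\label{sharp}
Let $\Theta$ have no escape of mass. Let $g$ satisfy \eqref{doubling}, let $Tg(T)$ decrease to $0$, and let $\int_1^\infty g=\infty$. Put
$$
\Lambda=\liminf_{r\to0}\frac{\log(\phi(r)r^{-n})}{\int_1^{g^{-1}(r^n)}g(T)\,dT}.
$$
Then $\HH(\XX[g])$ is zero if $\Lambda<2^{m+n}$, and positive if $\Lambda>2^{m+n}$.
\end{theorem}

\section{Special cases and corollaries}\label{seccor}

This section uses Section \ref{seclat}. It is not needed for the proofs of the theorems.

\subsection{Lebesgue measure}

Take $\phi(r)=r^n$. Then Theorem \ref{genU}(b) applies when $\int_0^1(n-\delta(\rho,\tau(\rho)))\,d\rho/\rho$ diverges. Suppose that $\Theta^\top$ is $f$-approximable, and put $c=1/(3\sqrt d)$. Each solution $\y$ gives a vector of the dual lattice whose dual norm at $(r,\tau_c(r))$ is less than $1$ for $c/|\y|\le r\le2c/|\y|$. For these $r$, that vector annihilates the subspace $V(r,\tau_c(r))$ of Lemma \ref{fine}, so $n-\delta\ge r^2|\y|_2^2\ge c^2$. Hence the integral for $g_c$ diverges. This recovers the null statement of Theorem \ref{thmMN}(a).

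If $\Theta^\top$ is not $f$-Dirichlet, then $M_k\asymp1$ infinitely often, by \eqref{sandwich} below. So $\Sigma_g$ is unbounded, and Theorem \ref{mainB} gives the null statement of Theorem \ref{thmMN}(b). By \eqref{dual}, the series $\sum M_k$ has the form of the series in the zero-one law of \cite{KN1}.

\subsection{Zero or infinity}

Suppose that $\phi(r)r^{-n}\to\infty$ and that $\Theta\Z^m+\Z^n$ is dense. Then in Theorems \ref{mainU} and \ref{mainB} positive measure implies infinite measure in every ball. Indeed, up to a countable set, each of the three sets is invariant under this dense group. If the restriction of $\HH$ to the set were nonzero and finite on some ball, it would be a positive multiple of $\mu$. The set would then have full Lebesgue measure, and so infinite $\HH$-measure in that ball.

\subsection{Almost all matrices}

\begin{corollary}
Let $\phi(r)=r^n(\log\frac1r)^\gamma$ for small $r$. For almost every $\Theta$:
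\begin{enumerate}
\item $n-\dim_H\DD[cf_1]\asymp1/c$ for all $c\ge1$;
\item if $g(T)=\frac{\log T}T$ for large $T$, then $\HH(\DD[g])$ is zero for small $\gamma>0$ and positive for large $\gamma$;
\item if $g(T)=\frac1{T\log T}$ for large $T$, then $\HH(\XX[g])$ is zero for $\gamma<2^{m+n}$ and positive for $\gamma>2^{m+n}$.
\end{enumerate}
\end{corollary}

Part (b) describes a borderline null set of the theorem of Kleinbock and Wadleigh \cite{KW}.

\begin{proof}
Part (c) is a case of Theorem \ref{sharp}. In (a) and (b) we use \eqref{deriv}, where now $\theta\asymp1$. Since $\alpha\ge r^nt^m$, it gives
$$
\int_0^s(m-v(V_\sigma))\,\theta\,d\sigma\le\int_0^s(n-h(V_\sigma))\,d\sigma+O(1).
$$
Also $(n-h)+(m-v)=d-\dim V_\sigma$. So, up to $O(1)$, the quantity $ns-F_g(e^{-s})$ is comparable to the measure of $\{\sigma\le s:V_\sigma\ne\R^d\}$.

By Lemmas \ref{geom} and \ref{fine}, the event $V_\sigma\ne\R^d$ lies between two events of the following kind: the unimodular dual lattice at time $T=t(\sigma)^m$ has a nonzero vector of length at most $C^{\pm1}(Tg(T))^{-1/d}$. These events have Haar measure $\asymp1/(Tg(T))$ \cite[Proposition 7.1]{KM}. For almost every lattice, the time spent in them is eventually comparable to its expectation. This is the ergodic theorem in case (a), and \cite[Theorem 4.3]{KM} in case (b). The same holds for almost every $\Theta$, because bounded moves along weak stable leaves change lengths by bounded factors.

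Thus $ns-F_g(e^{-s})$ is $\asymp s/c$ in (a) and $\asymp\log s$ in (b). The same is true for $g_K$ and $g_{1/K}$, and Theorem \ref{genU} applies.
\end{proof}

\section{Some lemmata about lattices}\label{seclat}

We collect the classical facts first. See \cite{He} for (a), \cite[Chapter VIII]{Ca2} for (b), \cite{Gr} or \cite[Lemma 5.6]{EMM} for (c), and \cite[Chapter V, Theorem XVII]{Ca} for (d).

\begin{lem}\label{geom}
Let $\lambda_1\le\dots\le\lambda_k$ be the successive minima of a lattice $\Gamma$ of rank $k\le d$ with respect to a symmetric convex body $\mathcal B$ in its span.
\begin{enumerate}
\item $\#(\Gamma\cap\rho\mathcal B)\asymp\prod_i\max(1,\rho/\lambda_i)$ for all $\rho>0$.
\item $\lambda_1\cdots\lambda_k\operatorname{vol}\mathcal B\asymp\det\Gamma$. The minima $\lambda_i^*$ of the dual lattice with respect to the polar body satisfy $\lambda_i\lambda^*_{k+1-i}\asymp1$.
\item For rational $V,V'$ and any Euclidean norm, $\det(V+V')\det(V\cap V')\le\det V\det V'$.
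\item There is $\kappa=\kappa(d)\ge1$ such that $N^*(r,t)=1$ implies $E(\kappa r,\kappa t)=\R^n$.
\end{enumerate}
\end{lem}

By (a), changing $r$ and $t$ by bounded factors changes $N$ and $N^*$ by bounded factors. Also by (a),
\begin{equation}\label{shrink}
\#(\Gamma\cap\rho\mathcal B)\ll\rho\,\#(\Gamma\cap\mathcal B)\qquad\text{if }\rho\le1\text{ and }\Gamma\cap\rho\mathcal B\ne\{{\bf 0}\}.
\end{equation}
The number $N^*$ counts points of the dual lattice $L^*$. So (a) and (b) give
\begin{equation}\label{dual}
N(r,t)\asymp r^nt^mN^*(r,t).
\end{equation}

\subsection{The canonical subspace}

Every subspace $V$ has a basis ${\bf e}_l=(\x_l,\q_l)$ which is orthogonal for both forms $|\x|_2^2$ and $|\q|_2^2$. We call such a basis {\it adapted}. For rational $V$, the covolume $\dt_{r,t}V$ is a constant multiple of $\prod_l\|{\bf e}_l\|_{r,t}$. Put $\chi_l=t|\x_l|_2/(r|\q_l|_2)\in[0,\infty]$. Then
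\begin{equation}\label{hv}
\begin{split}
h(V)&:=-\frac{\partial\log\dt_{r,t}V}{\partial\log r}=\sum_l\frac{\chi_l^2}{1+\chi_l^2},\\
v(V)&:=-\frac{\partial\log\dt_{r,t}V}{\partial\log t}=\dim V-h(V).
\end{split}
\end{equation}
These are the traces on $V$ of the forms $|\x|_2^2/r^2$ and $|\q|_2^2/t^2$. Hence both are non-decreasing in $V$, and $h\le n$, $v\le m$. Moreover, $h(V)$ is a non-decreasing function of $t/r$.

For rational $V'\subset V$, the ratio $\dt_{r,t}V/\dt_{r,t}V'$ is the covolume of the quotient lattice in the quotient norm. Therefore
\begin{equation}\label{quot}
\dt_{r,t}V/\dt_{r,t}V'\quad\text{is non-increasing in $r$ and in $t$.}
\end{equation}
We call $V$ {\it fine} at $(r,t)$ if this ratio is at most $1$ for every rational $V'\subset V$.

\begin{lemma}\label{fine}
Among the rational subspaces minimizing $\dt_{r,t}$ there is a largest one, $V(r,t)$. Moreover:
\begin{enumerate}
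\item $V(r,t)$ is fine and contains every fine subspace. In particular, it contains every $\z\in L$ with $\|\z\|_{r,t}\le1$.
\item $V(r,t)$ is non-decreasing in $r$ and $t$, and $V(r',t')\subset V(r,t)$ for all $(r',t')$ near $(r,t)$.
\item $\delta(r,t)=h(V(r,t))$. This function is upper semicontinuous, and non-decreasing in $t$.
\item If $U$ is fine, then the covering radius of $L\cap U$ in $U$ is $\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many rational subspaces have covolume below a given bound, so minimizers exist. They are fine. If $V_0$ is a minimizer and $V$ is fine, then Lemma \ref{geom}(c) gives $\det(V+V_0)\le\det V_0$. So a minimizer of maximal dimension contains every fine subspace. This proves the first claim and (a).

The monotonicity in (b) follows from (a) and \eqref{quot}. Near $(r,t)$ only finitely many subspaces can be minimizers, and by continuity only those which are minimizers at $(r,t)$. This gives the rest of (b). It also shows that $\delta(r,t)$ is the maximum of $h$ over the minimizers, and (c) follows.

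For (d), let $k=\dim U\ge1$, and let $V'$ be spanned by independent vectors realizing the first $k-1$ minima of $L\cap U$. By Lemma \ref{geom}(b), $\lambda_k\ll\det U/\det V'\le1$.
\end{proof}

Suppose that $\tau$ is of class $C^1$. We put
$$
r(s)=e^{-s},\qquad t(s)=\tau(e^{-s}),\qquad\theta=t'/t\ge0,
$$
and write $\|\cdot\|_s$, $\dt_s$, $V_s$, $\alpha(s)$ for the objects at $(r(s),t(s))$. The function $\log\alpha(s)$ is locally Lipschitz. The function $\sigma\mapsto\alpha(\sigma)\dt_\sigma V_s$ attains its minimum at $\sigma=s$. Hence, for fixed $U$ and almost every $s$,
\begin{equation}\label{deriv}
(\log\dt_sU)'=h(U)-v(U)\theta,\qquad(\log\alpha)'=-h(V_s)+v(V_s)\theta .
\end{equation}

\subsection{Measures and overlaps}

\begin{lemma}\label{overlap}
Let $r'\le r$ and $t'\ge t\ge1$. Then
$$
\bar\mu(E(r,t))\asymp\frac1{N^*(r,t)},\qquad
\bar\mu\big(E(r,t)\cap E(r',t')\big)\ll\frac{N^*(r,t')}{N^*(r,t)N^*(r',t')} .
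$$
\end{lemma}

\begin{proof}
Let $\omega_{r,t}(\et)$ be the number of $(\x,\q)\in L$ with $|\x-\et|\le r$ and $|\q|\le t$. This function has mean $\asymp r^nt^m$, is supported on $E(r,t)$, and is at most $N(2r,2t)$. On $E(r,t)$ we have $\omega_{2r,2t}\ge N(r,t)$. So $\bar\mu(E(r,t))\asymp r^nt^m/N(r,t)$.

Each of the $\ll t^m$ cubes defining $\omega_{2r,2t}$ modulo $\Z^n$ meets at most $N(4r,4t')$ of the cubes defining $\omega_{2r',2t'}$. So the product of these two functions has mean $\ll t^mr'^nN(r,t')$. Divide by $N(r,t)N(r',t')$. Both claims now follow from \eqref{dual}.
\end{proof}

Let $(r_k,t_k)$ be lacunary and let $R\ge1$. We call indices $j\le k$ {\it $R$-linked} if $N^*(r_j/R,t_k/R)>1$. By Lemma \ref{geom}(d),
\begin{equation}\label{unlinked}
E(\kappa r_j/R,\ \kappa t_k/R)=\R^n\quad\text{if $j$ and $k$ are not $R$-linked.}
\end{equation}

\begin{lemma}\label{linked}
Let $(r_k,t_k)$ be lacunary, with $t_k\ge1$.
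\begin{enumerate}
\item If $j\le k$ are $R$-linked, then $\sum_{l=j}^kM_l\le7\big(R\max_{j\le l\le k}M_l\big)^{1/2}$.
\item If $I$ is finite and $\sum_{k\in I}M_k\gg1$, then $\bar\mu\big(\bigcup_{k\in I}E(r_k,t_k)\big)\gg1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal B_k=[-1/r_k,1/r_k]^n\times[-1/t_k,1/t_k]^m$. Put $N_k=\#(L^*\cap\mathcal B_k)=1/M_k$ and $N_{jk}=\#(L^*\cap\mathcal B_j\cap\mathcal B_k)$. By lacunarity,
\begin{equation}\label{middle}
\mathcal B_j\cap\mathcal B_k\subset2^{-\min(l-j,\,k-l)}\mathcal B_l\qquad(j\le l\le k).
\end{equation}

(a) There is a nonzero point of $L^*$ in $R(\mathcal B_j\cap\mathcal B_k)$. Counting its multiples in $\mathcal B_l$, we get $M_l\le R\,2^{-\min(l-j,k-l)}$. Hence $\sum_{l=j}^kM_l^{1/2}\le7R^{1/2}$, which implies (a).

(b) We claim that for each $j$
\begin{equation}\label{partners}
\sum_{k:\ N_k\ge N_j,\ N_{jk}>1}N_{jk}/N_k\ll1 .
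\end{equation}
Fix $i\ge0$. Let $k_1<k_2<\dots$ be the indices $k\ge j$ in this sum with $2^iN_j\le N_k<2^{i+1}N_j$. Clearly $N_{jk_\nu}\le N_j\le2^{-i}N_{k_\nu}$. By \eqref{shrink} and \eqref{middle} with $l=k_{\lceil\nu/2\rceil}$, also $N_{jk_\nu}\ll2^{-\nu/2}N_{k_\nu}$. The sum of $\min(2^{-i},2^{-\nu/2})$ over $i$ and $\nu$ is finite. The indices $k\le j$ are treated in the same way, and \eqref{partners} follows.

Put $E_k=E(r_k,t_k)$ and $S=\sum_{k\in I}M_k$. By Lemma \ref{overlap} and \eqref{partners},
$$
\sum_{j,k\in I}\bar\mu(E_j\cap E_k)\ll\sum_{j,k\in I}M_jM_kN_{jk}\ll S^2+S .
$$
Since $\sum_{k\in I}\bar\mu(E_k)\asymp S$, the Cauchy--Schwarz inequality gives (b).
\end{proof}

\section{Some lemmata about measure and dimension}\label{secmeas}

\begin{lemma}\label{equi}
Let $0<\beta<1$ and suppose that $E(\beta\ell/2,t)=\R^n$. Let $Y,Y'$ be periodic Borel sets such that $Y+\Theta\q\subset Y'$ for all $\q\in\Z^m$ with $|\q|\le t$. Then every cube $Q$ of side $\ell$ satisfies
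$$
\mu(Y\cap Q)\le(1+\beta)^n\bar\mu(Y')\mu(Q),\qquad
\mu(Y'\cap Q)\ge(1-\beta)^n\bar\mu(Y)\mu(Q).
$$
\end{lemma}

\begin{proof}
Every cube $Q^+$ of side $(1+\beta)\ell$ contains a translate $Q+\Theta\q-{\bf p}$ with $|\q|\le t$. So $\mu(Y\cap Q)\le\mu(Y'\cap Q^+)$. Similarly, $\mu(Y\cap Q^-)\le\mu(Y'\cap Q)$ for every cube $Q^-$ of side $(1-\beta)\ell$. Average over the positions of $Q^+$ and $Q^-$.
\end{proof}

In the next two lemmata $1\ge\ell_0>\ell_1>\dots$ are integer powers of $2$, and $\mathcal P_k$ is the family of dyadic cubes of side $\ell_k$ in $[0,1]^n$.

\begin{lemma}\label{upper}
Let $X\subset[0,1]^n$. Suppose that for $1\le i\le k$ there is a Borel set $Y_i'$ whose points are at distance greater than $\ell_i$ from each point of $X$, and such that $\mu(Y_i'\cap Q)\ge\pi_i\mu(Q)$ for all $Q\in\mathcal P_{i-1}$. Then for $r\le\ell_k$ the set $X$ can be covered by $\ll r^{-n}e^{-\pi_1-\dots-\pi_k}$ cubes of side $r$.
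\end{lemma}

\begin{proof}
Let $A_i$ be the union of the cubes of $\mathcal P_i$ which meet $X$. Then $A_i\subset A_{i-1}\setminus Y_i'$, so $\mu(A_i)\le(1-\pi_i)\mu(A_{i-1})$. Subdivide the cubes of $A_k$.
\end{proof}

\begin{lemma}\label{lower}
Let $\ell_0=1$ and $0<\beta\le1/10$. For each $k\ge1$ let a family $\mathcal G_k\subset\mathcal P_k$, a number $p_k\ge0$ and an index $0\le j(k)<k$ be given. Suppose that the cubes of $\mathcal G_k$ occupy a proportion at most $p_k$ of each cube of $\mathcal P_{j(k)}$, and that
$$
\sum_{j(k)<l\le k}p_l\le\beta,\qquad
\liminf\ \phi(r)r^{-n}\exp\Big(-e^{5\beta}\sum_{l:\ \ell_l\ge r}p_l\Big)>0 .
$$
Let $X$ be the set of points which, for every $k\ge1$, lie in a cube of $\mathcal P_k\setminus\mathcal G_k$. Then $\HH(X)>0$.
\end{lemma}

\begin{proof}
Put $\gamma=e^{5\beta}<2$. Suppose that $\HH(X)=0$. Cover $X$ by sets $Z_i$ of positive diameter such that $\sum\phi(\operatorname{diam}Z_i)$ is very small. Let $\mathcal C_k$ be the family of cubes of $\mathcal P_k$ which meet some $Z_i$ with $\ell_k<\operatorname{diam}Z_i\le\ell_{k-1}$. Its total volume $u_k$ is at most $3^n$ times the sum of $(\operatorname{diam}Z_i)^n$ over these $i$. By the hypothesis on $\phi$, the cover can be chosen so that the numbers $\epsilon_k=u_ke^{\gamma(p_1+\dots+p_k)}$ satisfy $\sum\epsilon_k\le\beta/4$.

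Let $A_0=[0,1]^n$. Let $A_k$ be the union of the cubes of $\mathcal P_k\setminus(\mathcal G_k\cup\mathcal C_k)$ contained in $A_{k-1}$, and put $a_k=\mu(A_k)$. Since $A_{k-1}\subset A_{j(k)}$,
$$
a_{k-1}-a_k\le p_ka_{j(k)}+u_k .
$$
We show by induction that $a_k\ge a_{k-1}e^{-\gamma(p_k+\epsilon_k)}$. If this holds for all smaller indices, then $a_{j(k)}\le e^{3\beta}a_{k-1}$ and $u_k\le e^{\beta}\epsilon_ka_{k-1}$. Put $y=e^{3\beta}(p_k+\epsilon_k)\le2\beta$. We get
$$
a_k/a_{k-1}\ge1-y\ge e^{-y(1+y)}\ge e^{-\gamma(p_k+\epsilon_k)},
$$
as required. So the nested compact sets $A_k$ are nonempty. A common point of them lies in $X$ and in no $Z_i$, a contradiction.
\end{proof}

\section{Uniform approximations. Proofs of Theorems \ref{genU} and \ref{mainU}}\label{secU}

By Lemma \ref{fine}(c), increasing $\tau$ does not decrease $F_g$. So, at the cost of doubling $K$, we may replace $\tau$ by a decreasing $C^1$ function lying between $\tau$ and $2\tau$ in Theorem \ref{genU}(a), and between $\tau/2$ and $\tau$ in Theorem \ref{genU}(b). We use the notation of \eqref{deriv}.

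Let $w\ge m$ be a parameter, to be chosen in terms of $m$ and $n$. {\it The constants $C$ and the constants in $\ll$ do not depend on $w$.} Put
$$
A=e^w,\qquad V_s^+=V(Ar(s),At(s)).
$$

\subsection{Epochs and pieces}

Fix $s_0\ge0$. We cut $[s_0,\infty)$ into consecutive half-open intervals, called {\it epochs}. If an epoch starts at $\sigma$, we put, for $s\ge\sigma$,
$$
U_s=\sum_{\sigma\le s'\le s}V_{s'},\qquad\Pi(s)=\log\frac{\dt_sU_s}{\dt_sV_s}\ge0 .
$$
By Lemma \ref{fine}(b), $U_s$ is a right-continuous step function with at most $d$ jumps. Between them $\Pi(s)=\log(\alpha(s)\dt_sU_s)$ is continuous. At a jump, a subspace $U$ is replaced by $U+V_s$. Since $V_s$ is fine, Lemma \ref{geom}(c) gives $\dt_s(U+V_s)\le\dt_sU$. Thus
\begin{equation}\label{jump}
\Pi(\sigma)=0,\qquad\Pi(s)\le\Pi(s-)\quad(s>\sigma).
\end{equation}
The epoch ends at the first $s$ with $\Pi(s-)=w$. It is then called {\it complete}, and the next epoch starts at $s$. If there is no such $s$, the epoch is unbounded. From now on, $U_s$ and $\Pi(s)$ refer to the epoch containing $s$. Let $J(s)$ be the number of epochs completed by time $s$.

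\begin{lemma}\label{epochs}
The epochs cover $[s_0,\infty)$, and the following hold.
\begin{enumerate}
\item $U_s$ is fine at $(Ar(s),At(s))$. In particular, $V_s\subset U_s\subset V_s^+$.
\item For all $s\ge s_0$,
$$
\int_{s_0}^sh(V_\sigma)\,d\sigma+wJ(s)\le\int_{s_0}^sh(U_\sigma)\,d\sigma\le\int_{s_0}^sh(V_\sigma^+)\,d\sigma .
$$
\item Over any $d+1$ consecutive complete epochs, $\log t$ increases by at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For rational $V'\subsetneq U_s$ we have $\dt_sU_s/\dt_sV'\le e^{\Pi(s)}\le A$. Passing to $(Ar,At)$ divides this ratio by at least $A$. This gives (a).

By \eqref{deriv} and the monotonicity of $v$, we have $\Pi'\le h(U_s)-h(V_s)$ almost everywhere. In view of \eqref{jump}, the integral of $h(U_s)-h(V_s)$ over a complete epoch is at least $w$. So such an epoch has length at least $w/n$, and the epochs cover $[s_0,\infty)$. Together with (a), this gives (b).

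The function $G=\log\alpha(Ar,At)-\log\alpha(r,t)$ takes values in $[0,dw]$. Applying \eqref{deriv} to both curves, we get $G'\le-(h(V_s^+)-h(V_s))+m\theta$. Integration over $d+1$ complete epochs gives
$$
-dw\le-(d+1)w+m\,\Delta\log t .
$$
Since $w\ge m$, (c) follows.
\end{proof}

Fix an adapted basis for each value of $U_s$. A basis vector ${\bf e}_l$ is {\it horizontal} at time $s$ if $\chi_l\ge1$, and {\it vertical} otherwise. Unless $\chi_l$ is $0$ or $\infty$, we have $(\log\chi_l)'=1+\theta\ge1$. So each vector changes its type at most once.

Cut each epoch into at most $(d+1)^2$ half-open {\it pieces}, on which $U_s$ and the types are constant. Denote all the pieces, in order, by $[s_i,s_{i+1})$, $i\ge0$. There may be an unbounded last piece. Let $\bar h(s)$ be the number of horizontal vectors at time $s$, and put $H(s)=\int_{s_0}^s\bar h$. By \eqref{hv}, the integral of $|h(U_s)-\bar h(s)|$ over a piece is at most $d\int_0^\infty e^{-2\sigma}d\sigma$. Therefore
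\begin{equation}\label{HvsU}
\Big|H(s)-\int_{s_0}^sh(U_\sigma)\,d\sigma\Big|\le C(J(s)+1).
\end{equation}

\subsection{Proof of Theorem \ref{genU}(b)}

Let $D$ be the set of $\et\in[0,1]^n$ such that for every $s\ge s_0$ there is $\z_s(\et)\in L$ with
$$
\|(\et,{\bf 0})-\z_s(\et)\|_s\le1/3 .
$$
For $c=1/(3\sqrt d)$, the set $\DD[g_c]$ is covered by the integer translates of these sets, with $s_0=0,1,2,\dots$. Let $\mathcal N(s)$ be the least number of sets of Euclidean diameter at most $r(s)/3$ which cover $D$.

Let $[a,b)$ be a bounded initial segment of a piece, with subspace $U$ and $\bar h$ horizontal vectors. We claim that
\begin{equation}\label{step}
\mathcal N(b)\le C\,\mathcal N(a)\exp\big(\bar h\cdot(b-a)+\Pi(a)-\Pi(b-)\big).
\end{equation}

Take $Y\subset D$ of diameter at most $r(a)/3$, and fix $\et_0\in Y$. Let $\et\in Y$. Then $\|\z_a(\et)-\z_a(\et_0)\|_a\le1$, so this difference lies in $V_a\subset U$. If $a\le s<s'\le b$ are so close that $\|\cdot\|_s\le2\|\cdot\|_{s'}$, then $\|\z_s(\et)-\z_{s'}(\et)\|_s\le1$, so this difference lies in $V_s\subset U$. It follows that
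$$
\z_b(\et)-\z_b(\et_0)\in L\cap U .
$$
Let the subscript $*$ refer to the parameters $(r(a),t(b))$. Since $\|\cdot\|_*\le\|\cdot\|_b$, the last difference has $*$-norm at most $1$.

Among these differences choose a maximal subset which is $3$-separated in $\|\cdot\|_b$, and let $P$ be its cardinality. Then $Y$ is covered by $P$ balls of radius $4r(b)$. The translates of $\{\z\in L\cap U:\|\z\|_b\le1\}$ by the chosen points are disjoint, so
$$
P\le\frac{\#\{\z\in L\cap U:\|\z\|_*\le2\}}{\#\{\z\in L\cap U:\|\z\|_b\le1\}} .
$$
By Lemma \ref{geom}(a) and (b), each of these two counts is comparable to $\max_{V\subset U}1/\det V$ in the corresponding norm. By \eqref{quot}, the numerator is $\ll e^{\Pi(a)}/\dt_*U$. Since $V_s\subset U$ on $[a,b)$, continuity shows that the denominator is $\asymp e^{\Pi(b-)}/\dt_bU$. Finally, $\|{\bf e}_l\|_b/\|{\bf e}_l\|_*$ is at most $e^{b-a}$ for horizontal vectors, and at most $\sqrt2$ for vertical ones. So $\dt_bU/\dt_*U\ll e^{\bar h\cdot(b-a)}$, and \eqref{step} is proved.

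Now multiply \eqref{step} over the pieces up to time $s$. By \eqref{jump}, the terms with $\Pi$ add up to at most $-w$ over a complete epoch, and to at most $0$ over the unfinished one. With \eqref{HvsU} we get
$$
\log\mathcal N(s)\le\int_{s_0}^sh(U_\sigma)\,d\sigma+(C-w)J(s)+O(1).
$$
Choose $w\ge C$. By Lemma \ref{epochs}(b), the right-hand side is at most
$$
\int_{s_0}^sh(V_\sigma^+)\,d\sigma+O(1)=F_{g_A}(r(s))+O(1).
$$
Thus $\liminf\phi e^{F_{g_A}}=0$ implies $\HH(\DD[g_c])=0$. Applying this to $g_{1/A}$ proves (b) for every $K\ge A/c$.
\qed

\subsection{Proof of Theorem \ref{genU}(a)}

Take $s_0=0$. By Lemmas \ref{epochs}(a) and \ref{fine}(d), there is $R=CA\ge1$ with the following property. If $U$ is the subspace of a piece and $s$ lies in the closure of that piece, then every point of $U$ is within distance $R$ of $L\cap U$ in $\|\cdot\|_s$.

\vskip0.2cm
{\it Construction.} Consider the piece $[s_i,s_{i+1})$, with subspace $U$. Let $U^{\rm hor}$ be the span of its $\bar h_i$ horizontal vectors. Since the basis is adapted,
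\begin{equation}\label{hor}
|\q(\uu)|_2/t(s_i)\le|\x(\uu)|_2/r(s_i)\qquad(\uu\in U^{\rm hor}).
\end{equation}
In particular, the projection $\x$ is injective on $U^{\rm hor}$. In $\x(U^{\rm hor})$ take a cubic lattice of mesh $10Rr(s_{i+1})$, and intersect it with the Euclidean ball of radius $Rr(s_i)$ about the origin. This gives $\gg e^{\bar h_i(s_{i+1}-s_i)}$ points.

Choose a {\it digit} $\uu_i\in U^{\rm hor}$ so that $\x(\uu_i)$ is uniformly distributed on these points. To each value of $\uu_i$ assign $\z_i\in L\cap U$ with $\|\z_i-\uu_i\|_{s_{i+1}}\le R$, taking $\z_i={\bf 0}$ if $\uu_i={\bf 0}$. If the piece is unbounded, let $\x(\uu_i)$ be uniform in the whole ball, and put $\z_i=\uu_i$ and $r(s_{i+1})=0$. The digits are chosen independently.

If $\uu_i\ne{\bf 0}$, then $r(s_{i+1})\le r(s_i)/10$ and $|\x(\z_i)|_2\le1.1Rr(s_i)$. Backward induction on $j$ gives
\begin{equation}\label{tail}
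\Big|\sum_{j\le i\le j'}\x(\z_i)\Big|_2\le2Rr(s_j)\qquad(j\le j').
\end{equation}
So $\et=\sum_i\x(\z_i)$ is well defined. Let $\nu$ be its distribution.

\vskip0.2cm
{\it Approximation.} Let $s\in[s_j,s_{j+1})$. Choose $\z'\in L$ with $\|\z'-\uu_j\|_s\le R$, and put $\z=\z'+\sum_{i<j}\z_i\in L$. By \eqref{tail},
$$
|\et-\x(\z)|_2\le4Rr(s).
$$
By \eqref{hor}, we have $|\q(\z_i)|_2\le2Rt(s_{i+1})$ for $i<j$, and $|\q(\z')|_2\le2Rt(s)$. Each epoch has boundedly many pieces, so Lemma \ref{epochs}(c) gives $\sum_{i\le j}t(s_i)\ll t(s_j)$. Hence $|\q(\z)|\ll Rt(s)$. It follows that $\et\in\DD[g_K]\cup\Z^n$ for $K\ge CR$.

\vskip0.2cm
{\it Mass distribution.} Let $Y$ be a Borel set of Euclidean diameter at most $r(s)$, where $s\in[s_j,s_{j+1})$. By \eqref{tail}, two digit sequences which first differ at $i<j$ give points at distance at least
$$
(10-2-4)Rr(s_{i+1})>r(s).
$$
So the condition $\et\in Y$ determines $\uu_i$ for all $i<j$. It also confines $\x(\uu_j)$ to a set of diameter at most $r(s)+6Rr(s_{j+1})$. Such a set has probability $\ll e^{-\bar h_j(s-s_j)}$. Hence $\nu(Y)\le C^{j+1}e^{-H(s)}$. Since $j+1\ll J(s)+1$, \eqref{HvsU} and Lemma \ref{epochs}(b) give
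$$
\nu(Y)\ll\exp\big(-F_g(r(s))+(C-w)J(s)\big).
$$
For $w\ge C$ we obtain $\nu(Y)\ll e^{-F_g(r(s))}$. By the hypothesis of (a), this is $O(\phi(r(s)))$. So $\HH(\DD[g_K])>0$.
\qed

\subsection{Proof of Theorem \ref{mainU}}

Theorem \ref{genU}, applied to the functions $g_c$, gives (a) and the necessity in (b). It remains to prove the sufficiency in (b).

If $\liminf\phi e^{F_{g_c}}$ is finite for some $c$, let $c_0$ be such a value. Otherwise let $c_0=1$. Write $\tau^{(i)}$ and $F^{(i)}$ for the functions attached to $g_{2^{-i}c_0}$. Let $1>\rho_0>\rho_1>\dots$ tend to $0$ so fast that $\tau^{(i)}(\rho_i)\to\infty$. Put
$$
\tilde\tau(r)=(2-r)\sup_{i\ge0}\tau^{(i)}\big(\max(r,\rho_i)\big)\qquad(0<r\le1).
$$
Locally the supremum is a finite maximum. So $\tilde\tau$ is continuous, strictly decreasing and unbounded, and it is attached to some approximating function $\tilde g$. We have $\tilde\tau\ge\tau^{(i)}$ on $[\rho_i,1]$. Near $0$ we have $\tilde\tau\le2\tau^{(i+1)}\le\tau^{(i)}$, for every $i$. Hence $\DD[\tilde g_K]\subset\SG[g]$. By Theorem \ref{genU}(a), it suffices to arrange that $\liminf\phi e^{F_{\tilde g}}>0$.

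Suppose first that $\phi e^{F^{(i)}}\to\infty$ for every $i$. Choose $\rho_{i-1}$ so small that $\phi e^{F^{(i)}}\ge1$ on $(0,\rho_{i-1}]$. On $[\rho_i,\rho_{i-1}]$ we have $F_{\tilde g}\ge F^{(i)}$, so $\phi e^{F_{\tilde g}}\ge1$.

Otherwise $\liminf\phi e^{F^{(0)}}$ is finite. The difference $F^{(0)}-F^{(i)}$ does not decrease as $r\to0$. It is bounded, since $\liminf\phi e^{F^{(i)}}>0$. Choose $\rho_{i-1}$ so small that this difference varies by at most $2^{-i}$ on $(0,\rho_{i-1}]$. Comparing the integrands on each $[\rho_i,\rho_{i-1}]$, we get $F_{\tilde g}\ge F^{(0)}-1$, which suffices.
\qed

\section{Asymptotic approximations. Proofs of the remaining theorems}\label{secA}

\subsection{Proof of Theorem \ref{genB}}

Let $(r_k,t_k)$ be as in \eqref{Sigma}. For each $k$, either $r_{k+1}=r_k/2$ or $t_{k+1}=2t_k$. Hence for $r\in[r_{k+1},r_k]$
\begin{equation}\label{sandwich}
r\le2r_l\ \text{ and }\ \tau(r)\le2t_l\quad\text{for some }l\in\{k,k+1\}.
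\end{equation}
Consequently
\begin{equation}\label{limsups}
\limsup_kE(r_k,t_k)\setminus(\Theta\Z^m+\Z^n)\subset\WW[g]\subset\limsup_kE(2r_k,2t_k).
\end{equation}
Discarding finitely many terms changes $\Sigma_g$ by $O(1)$, so we assume $r_k\le1$ and $t_k\ge2$. Let $\ell_k$ be the power of $2$ in $(r_k/4,r_k/2]$, and let $R=16\kappa$. If $j<k$ are not $R$-linked, then by \eqref{unlinked} Lemma \ref{equi} applies with $\beta=1/2$, $\ell=\ell_j$ and $t=t_k/2$.

\vskip0.2cm
(a) By \eqref{limsups} it suffices to treat, for each $k_0$, the set
$$
X=[0,1]^n\setminus\bigcup_{k\ge k_0}E(r_k,t_k).
$$
As long as possible, define $k_i$ as the least $k$ with $\sum_{k_{i-1}<l\le k}M_l\ge7\sqrt R+1$. Let $I_i$ be the set of $k\in(k_{i-1},k_i]$ which are not $R$-linked to $k_{i-1}$. By Lemma \ref{linked}(a), $\sum_{k\in I_i}M_k\ge1$. Put
$$
Y_i=\bigcup_{k\in I_i}E(r_k/2,t_k/2),\qquad Y_i'=\bigcup_{k\in I_i}E(r_k/2,t_k).
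$$
Lemma \ref{linked}(b), applied to the halved sequence, gives $\bar\mu(Y_i)\gg1$. By Lemma \ref{equi}, the set $Y_i'$ occupies a proportion $\gg1$ of every cube of side $\ell_{k_{i-1}}$. Its points are at distance greater than $\ell_{k_i}$ from those of $X$.

The sum of $M_k$ over a block $(k_{i-1},k_i]$ is $\ll1$. So Lemma \ref{upper}, applied to the scales $\ell_{k_i}$, covers $X$ by $O(r^{-n}e^{-c_1\Sigma_g(r)})$ cubes of side $r$, with $c_1=c_1(m,n)>0$. This proves (a).

\vskip0.2cm
(b) We may assume that $M_k\le c_3$ for all $k\ge1$. Redefine $\ell_0=1$. Let $\mathcal G_k$ consist of the cubes of $\mathcal P_k$ which meet $E(2r_k,2t_k)$. Let $j(k)$ be the largest $j\in[1,k)$ which is not $R$-linked to $k$, or $0$ if there is none.

Apply Lemma \ref{equi} with $Y=E(3r_k,2t_k)$ and $Y'=E(3r_k,3t_k)$. Together with Lemma \ref{overlap}, it shows that we can take $p_k=CM_k$ in Lemma \ref{lower}. (For $j(k)=0$, Lemma \ref{overlap} alone suffices.) By Lemma \ref{linked}(a),
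$$
\sum_{j(k)<l\le k}p_l\ll\sqrt{c_3},
$$
and this is at most $1/10$ if $c_3$ is small. Lemma \ref{lower} now gives a set of positive $\HH$-measure which avoids all $E(2r_k,2t_k)$, provided $c_2=2C$. By \eqref{limsups}, this set lies in $\XX[g]$.
\qed

\subsection{Proof of Theorem \ref{mainB}}

For $g_c$ we may use the sequence $(cr_k,ct_k)$ in \eqref{Sigma}. Since $f(r^{-n})=\tau(r)^{-m}$, \eqref{sandwich} shows that the hypothesis on $\Theta^\top$ is equivalent to the following:
\begin{equation}\label{Dir}
\text{for some $c_0\le1$ one has $N^*(c_0r_k,c_0t_k)>1$ for all large $k$.}
\end{equation}
Suppose that \eqref{Dir} fails. By Lemma \ref{geom}(d), for every $c$ we have $E(cr_k,ct_k)=\R^n$ infinitely often. By \eqref{limsups}, $\BB[g]\subset\Theta\Z^m+\Z^n$.

Now assume \eqref{Dir}. For $c\le c_0$ and large $k$, Lemma \ref{geom}(a) and \eqref{shrink} give
$$
c^dM_k\ll\frac1{N^*(cr_k,ct_k)}\ll\frac c{c_0}M_k .
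$$
So $c^d\Sigma_g\ll\Sigma_{g_c}\ll(c/c_0)\Sigma_g$, up to additive terms $O(1)$. If \eqref{critB} fails, Theorem \ref{genB}(a) shows that $\HH(\XX[g_c])=0$ for all $c\le c_0$. Then $\HH(\BB[g])=0$. If \eqref{critB} holds, Theorem \ref{genB}(b) applies to $g_c$ for small $c$, and $\HH(\BB[g])>0$.
\qed

\subsection{The exact constant}

In this subsection $g$ satisfies \eqref{doubling}, and $Tg(T)$ is non-increasing. Constants may depend on the infimum in \eqref{doubling}. We put $\psi_c(t)=g_c(t^m)^{1/n}$ and $\psi=\psi_1$, and we use the new sequences
$$
t_k=2^{nk},\qquad r_k=\psi(t_k),\qquad p_k=2^d\int_{t_k^m}^{t_{k+1}^m}g(T)\,dT .
$$
Then $(r_k,t_k)$ is lacunary, $r_{k+1}\asymp r_k$, and $p_k$ is non-increasing. By \eqref{dual},
\begin{equation}\label{pM}
p_k\asymp r_k^nt_k^m,\qquad M_k\asymp p_k/N(r_k,t_k).
\end{equation}

\begin{proposition}\label{exact}
There is a constant $C$ with the following property. For all $\beta\in(0,1/10]$ and $\xi\in(0,1)$ there is $\varepsilon_0>0$ such that, whenever $\lim_{T\to\infty}Tg(T)<\varepsilon_0$:
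\begin{enumerate}
\item $\HH(\XX[g])>0$ provided that
$$
\liminf\ \phi(r)r^{-n}\exp\Big(-(1+C\beta)\sum_{r_k\ge r}p_k\min\Big(1,\frac C{N(r_k,t_k)}\Big)\Big)>0;
$$
\item $\HH(\XX[g])=0$ provided that
$$
\liminf\ \phi(r)r^{-n}\exp\Big(-(1-C\beta)\sum_{r_k\ge r,\ \varrho_k\ge\xi}p_k\Big)=0 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Only large $k$ are considered, so $r_k^nt_k^m<\varepsilon_0$ and $M_k\ll\varepsilon_0$. The constants in $O(\beta)$ do not depend on $\xi$, $\varepsilon_0$ or $\Theta$. Write $B(\q,\rho)=\{\et:\|\Theta\q-\et\|_{\Z^n}\le\rho\}$.

There are $(2t)^m+O(t^{m-1})$ integer vectors with $|\q|\le t$. So partial summation and \eqref{doubling} give
\begin{equation}\label{volumes}
\sum_{u<|\q|\le u'}\big(2\psi_c(|\q|)\big)^n=(1+O(\beta))\,p_k
\end{equation}
for large $k$, whenever $c$, $u/t_k$ and $u'/t_{k+1}$ lie in $[1-\beta,1+\beta]$.

Let $\ell_k$ be the power of $2$ in $(\beta r_{k+2}/2,\beta r_{k+2}]$. By \eqref{unlinked}, there is $R\asymp\beta^{-2}$ such that
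\begin{equation}\label{dense}
E(\beta\ell_j/2,\ \beta t_k)=\R^n\quad\text{if $j<k$ are not $R$-linked.}
\end{equation}

\vskip0.2cm
(a) Let $Y$ be the union of the sets $B(\q,(1+\beta)\psi(|\q|))$ over $t_k<|\q|\le t_{k+1}$. Let $Y'$ be the union of the sets $B(\q,\psi_{1+\beta}(|\q|))$ over $(1-\beta)t_k<|\q|\le(1+\beta)t_{k+1}$. Then $Y+\Theta\q_0\subset Y'$ for $|\q_0|\le\beta t_k$. By \eqref{volumes}, $\bar\mu(Y')\le(1+O(\beta))p_k$. Since $Y'\subset E(Cr_k,Ct_k)$, we also have $\bar\mu(Y')\ll M_k$.

Let $\mathcal G_k$ consist of the cubes of $\mathcal P_k$ which meet $B(\q,\psi(|\q|))$ for some $t_k<|\q|\le t_{k+1}$. These cubes lie in $Y$. Renumber the large indices starting from $1$, put $\ell_0=1$, and define $j(k)$ as in the proof of Theorem \ref{genB}(b). By \eqref{dense}, Lemma \ref{equi} and \eqref{pM}, the family $\mathcal G_k$ occupies a proportion at most
$$
p_k'=(1+C\beta)\,p_k\min\big(1,C/N(r_k,t_k)\big)\ll M_k
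$$
of each cube of $\mathcal P_{j(k)}$. By Lemma \ref{linked}(a), $\sum_{j(k)<l\le k}p_l'\ll\sqrt{R\varepsilon_0}$. This is at most $\beta$ for small $\varepsilon_0$. Lemma \ref{lower}, with the numbers $p_k'$, gives (a).

\vskip0.2cm
(b) Choose an integer $l_0$ with $2^{n+1-nl_0}<\xi$, and put $\vartheta=2^{-ml_0}\xi$. Call $k$ {\it good} if $\varrho_{k+l_0}\ge\xi$. Since $p_k$ is non-increasing, the sum in (b) is at most the sum of $p_k$ over good $k$ with $r_k\ge r$, plus $O(1)$. For good $k$,
\begin{equation}\label{good}
|\x|\ge\vartheta2^{-mk}\quad\text{for all }(\x,\q)\in L\setminus\{{\bf 0}\}\text{ with }|\q|\le2t_{k+1}.
\end{equation}

Let $Z_k$ be the union of the sets $B(\q,\psi_{1-\beta}(|\q|))$ over $t_k<|\q|\le t_{k+1}$. If $\varepsilon_0$ is small, then $2r_k<\vartheta2^{-mk}$. So for good $k$ this union is disjoint and $N(r_k,t_k)=1$. Hence
$$
\bar\mu(Z_k)=(1+O(\beta))p_k,\qquad p_k\asymp M_k\qquad(k\text{ good}).
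$$

Suppose that $j<k$, that $k$ is good, and that $Z_j\cap Z_k\ne\emptyset$. Then \eqref{good} gives $r_j\ge\rho$, where $\rho=\vartheta2^{-mk-1}$. It also gives $N(\rho,t_k)=1$. By \eqref{dual},
$$
N^*(r_j,t_k)\le N^*(\rho,t_k)\ll\vartheta^{-n}.
$$
Since $Z_k\subset E(r_k,t_{k+1})$, Lemma \ref{overlap} yields a constant $C_\xi\ge1$ such that
\begin{equation}\label{pairs}
\bar\mu(Z_j\cap Z_k)\le C_\xi\,p_jp_k\qquad(j<k,\ k\text{ good}).
\end{equation}

Fix a large $k_0$. Let $X$ be the set of points of $[0,1]^n$ lying in no $B(\q,\psi(|\q|))$ with $|\q|\ge t_{k_0}/2$. It suffices to show that $\HH(X)=0$.

Put $P=\beta/C_\xi$. As long as possible, choose consecutive blocks $(k_{i-1},k_i]$ such that the sum $P_i$ of $p_k$ over the good $k$ in the block lies in $[P,2P]$. Since $p_k\le P$ for small $\varepsilon_0$, this stops only if the remaining sum is less than $P$. By Lemma \ref{linked}(a), the good $k$ which are $R$-linked to $k_{i-1}$ contribute $\ll\sqrt{R\varepsilon_0}$ to $P_i$. This is at most $\beta P$ for small $\varepsilon_0$. Let $I_i$ be the set of the other good indices in the block, and put $Y_i=\bigcup_{k\in I_i}Z_k$. By \eqref{pairs},
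$$
\bar\mu(Y_i)\ge(1-O(\beta))P_i-C_\xi P_i^2\ge(1-O(\beta))P_i .
$$

Let $Y_i'$ be the union of the sets $Y_i+\Theta\q_0$ over $|\q_0|\le\beta t_{\min I_i}$. By \eqref{dense} and Lemma \ref{equi}, it occupies a proportion at least $(1-O(\beta))P_i$ of every cube of side $\ell_{k_{i-1}}$. For such $\q_0$, for $k\in I_i$ and for $t_k<|\q|\le t_{k+1}$, we have
$$
\psi(|\q+\q_0|)\ge\psi\Big(\frac{|\q|}{1-\beta}\Big)\ge\psi_{1-\beta}(|\q|)+\beta r_{k+2}.
$$
So the points of $Y_i'$ are at distance greater than $\ell_{k_i}$ from those of $X$. By Lemma \ref{upper}, the set $X$ can be covered by
$$
O\Big(r^{-n}\exp\Big(-(1-C\beta)\sum_{r_k\ge r,\ k\text{ good}}p_k\Big)\Big)
$$
cubes of side $r$. This proves (b).
\end{proof}

\noindent{\it Proof of Theorem \ref{mainD}.}
For $g=\varepsilon f_1$, the infimum in \eqref{doubling} is $1/2$, so $C$ and $\varepsilon_0$ do not depend on $\varepsilon$. We have
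$$
p_k=2^d\varepsilon\,mn\log2,\qquad\log(1/r_k)=mk\log2+O(1).
$$
Let $d_\xi$ be the upper density of $\{k:\varrho_k\ge\xi\}$. If $\varepsilon\le1$ and $\varrho_k<\xi'$, then counting the multiples of a short vector gives $N(r_k,t_k)\ge\varepsilon^{1/n}/\xi'$. Letting $\xi'\to0$ with $\varepsilon$ fixed, we obtain
$$
\limsup_{k\to\infty}\frac1k\sum_{l\le k}\min\Big(1,\frac C{N(r_l,t_l)}\Big)\le\mathfrak m(\Theta).
$$
Apply Proposition \ref{exact} to the power functions $\phi$. For all small enough $\varepsilon$ it gives
$$
(1-C\beta)\,2^dn\,d_\xi\,\varepsilon\le n-\dim_H\XX[\varepsilon f_1]\le(1+C\beta)\,2^dn\,\mathfrak m(\Theta)\,\varepsilon .
$$
Since $\beta$ and $\xi$ can be taken arbitrarily small, the theorem follows.
\qed

\vskip0.3cm
\noindent{\it Proof of Theorem \ref{sharp}.}
Since $Tg(T)\to0$, Proposition \ref{exact} applies for all $\beta$ and $\xi$. We have
$$
\sum_{r_k\ge r}p_k=2^d\int_1^{g^{-1}(r^n)}g(T)\,dT+O(1)\longrightarrow\infty .
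$$
If $\Lambda>2^d$, we use part (a) of the proposition with small $\beta$.

Let $\Lambda<2^d$. For given $\beta$, choose $\xi$ so that $\{k:\varrho_k\ge\xi\}$ has lower density greater than $1-\beta$. As $p_k$ is non-increasing, partial summation gives
$$
\sum_{r_k\ge r,\ \varrho_k\ge\xi}p_k\ge(1-\beta)\sum_{r_k\ge r}p_k-O(1).
$$
For small $\beta$, part (b) of the proposition applies.
\qed

\end{document}
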